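\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
{\bf Vacuum birefringence and dichroism from particles of any spin\\ at finite field strength and frequency}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the ellipticity and the rotation that charged particles of
arbitrary spin $s$ induce in light crossing a magnetic field. For unitary
minimal coupling the one-loop result is a convergent double integral, exact
in the field strength and the frequency. In a weak field it equals
$(-1)^{2s}(2s+1)$ times the scalar result, which replaces the $s^5$ growth
obtained earlier. For an arbitrary gyromagnetic ratio and arbitrary multipole
moments we also find both weak-field absorption coefficients in closed form.
Mass bounds are derived from the final PVLAS data.
\end{abstract}

The PVLAS experiment has ended without a signal of vacuum birefringence or
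dichroism \cite{PVLAS}. Its final uncertainty on the birefringence at $2.5$~T
is about seven times the value predicted by QED.

Such limits constrain light charged particles, provided that their
contribution to the indices of refraction is known \cite{GJR}, \cite{Ahlers}.
For spins $0$ and $1/2$ it is known at all fields and frequencies
\cite{Adler}, \cite{Schubert}, \cite{BK}. For spin $1$ the low-frequency
limit follows from the effective Lagrangian \cite{VT}, \cite{PH}. For higher
spins, a background field estimate gives four-photon couplings that grow as
$s^5$, although its authors caution that it cannot be fully trusted
\cite{Fichet}. Kruglov \cite{Kruglov} obtained an explicit ellipticity for
any spin, at lowest order in the field and at zero frequency, from the
Lagrangian of \cite{Kruglov1}, and deduced mass bounds from it. For charge
$Q>0$, mass $m$ and gyromagnetic ratio $g=2$, that Lagrangian gives
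\begin{equation}
\left\{\begin{array}{c} n_\|-1\\ n_\bot-1\end{array}\right\}
=\frac{\epsilon(2s+1)\alpha_Q^2B^2}{90m^4}
\left\{\begin{array}{c} 1+16J-48J^2\\ 7-56J+48J^2\end{array}\right\},
\label{old}
\end{equation}
where $\epsilon=(-1)^{2s}$, $J=s(s+1)$ and $\alpha_Q=Q^2/4\pi$, in
Heaviside-Lorentz units with $\hbar=c=1$. For every $s\geq1$ one of these
indices is smaller than unity, in conflict with unitarity and causality
\cite{Adams}. At $s=1$ their difference is $41$ times that of a $W$ boson
loop.

In this letter we impose unitarity and find $n_\bot-n_\|$ for a minimally
coupled particle of any spin, without expanding in the field or the
frequency. The result is Eq.~(\ref{main}). We then drop minimality and obtain
the weak-field absorption for arbitrary multipole moments,
Eq.~(\ref{multi}). We use the known connection between helicity and
self-duality \cite{DI}. The closest earlier results are the factor $-2$
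between the spinor and scalar helicity-flip amplitudes in crossed and
plane-wave fields \cite{Ahlers}, \cite{AIM}, and the reduction of
like-helicity tree amplitudes of any spin to scalar ones \cite{OS}.

Let $\Phi$ belong to the representation $(s,0)$ of the Lorentz group, with
spin matrices $\mathbf S$. Put $\Pi=i\partial-QA$,
$\mathbf G=\mathbf B-i\mathbf E$, and
\begin{equation}
K=\Pi^2-m^2+2Q\,\mathbf S\cdot\mathbf G .
\label{K}
\end{equation}
The equation $K\Phi=0$ and its mirror image \cite{Hurley} underlie
Eq.~(\ref{old}). The operator $K$ is not Hermitian. We consider instead
Lorentz and gauge invariant Lagrangians $\Phi^\dagger H\Phi$ with a local
Hermitian operator $H$. We call the coupling \emph{minimal} if
\begin{equation}
H=WK\quad\mbox{whenever $\mathbf G$ is constant},
\label{min}
\end{equation}
with $W$ local. Complex fields are allowed in this condition, so
$\mathbf G^*\equiv\mathbf B+i\mathbf E$ may vary while $\mathbf G$ is
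constant. In a constant field the physical modes are the solutions of
$K\Phi=0$, and $W$ determines their norm. At first order in the field,
Eq.~(\ref{min}) and Hermiticity give the minimal coupling of \cite{AHH}, in
particular $g=2$.

We first check that such an $H$ exists for every spin. Let
$P=\Pi_0-\boldsymbol\sigma\cdot\boldsymbol\Pi$ and
$\bar P=\Pi_0+\boldsymbol\sigma\cdot\boldsymbol\Pi$. From
$\bar PP=\Pi^2+Q\boldsymbol\sigma\cdot\mathbf G$ and
$P\bar P=\Pi^2+Q\boldsymbol\sigma\cdot\mathbf G^*$ we have
\begin{equation}
[\Pi^2,P]=Q\left(P\,\boldsymbol\sigma\cdot\mathbf G
-\boldsymbol\sigma\cdot\mathbf G^*P\right).
\label{comm}
\end{equation}
In a constant field the same identity holds for
$P_\lambda=P+\lambda(\boldsymbol\sigma\cdot\mathbf G^*)P
(\boldsymbol\sigma\cdot\mathbf G)$, with any real constant $\lambda$. Let
$W$ be $(P_\lambda/m)^{\otimes2s}$ projected on symmetric spinors. This is a
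Hermitian, gauge covariant version of Weinberg's operator \cite{Weinberg}.
By Eq.~(\ref{comm}), the anti-Hermitian operator $C=K^\dagger W-WK$ vanishes
in constant fields. Hence $C=C_1+C_2$, where each term of $C_1$ contains a
derivative of $\mathbf G$ and each term of $C_2$ a derivative of
$\mathbf G^*$. For $Z=(C_1-C_2^\dagger)/2$ we have $Z-Z^\dagger=C$. Therefore
\begin{equation}
H=WK+Z
\label{H}
\end{equation}
is Hermitian and satisfies Eq.~(\ref{min}). For $\lambda=0$ and $s=0,1/2$
one has $Z=0$, and recovers scalar QED and the two-component form of the
Dirac theory \cite{FG}. Completions of the chiral theory at cubic order are
given in \cite{Cangemi}, \cite{Delplanque}.

The higher derivatives in Eq.~(\ref{H}) are understood as in effective field
theory, and they add no modes to the perturbative spectrum. To see this,
build $\bar W$ from $\bar P$ in the same way. At zero field
$W\bar W=(\Pi^2/m^2)^{2s}=1+KY$, with $Y$ a polynomial in $\Pi^2$. Add to
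$H$ the Hermitian term $K^\dagger YZ+(YZ)^\dagger K$, which does not change
the one-photon matrix elements between modes in a constant field. The sum is
$W'K'+Z'$, where
\[
K'=K+\bar WZ,\quad W'=W+(YZ)^\dagger,\quad
Z'=(1+K^\dagger Y-W'\bar W)Z .
\]
Here $Z'$ is of higher order in the field than $Z$ and still vanishes for
constant $\mathbf G$. Iteration factorizes $H$ to all orders. The right
factor is a wave operator for $2s+1$ components whose free part is $p^2-m^2$.

Now let the magnetic field point along $z$ and let a beam of frequency
$\omega$ travel along $x$. We write $b=QB/m^2$ and assume $(2s-1)b<1$, so
that the vacuum is stable. On the component with $S_z=\mu$, the equation
$K\Phi=0$ is the Klein-Gordon equation with squared mass
\begin{equation}
m_\mu^2=m^2-2\mu QB,\qquad \mu=-s,\dots,s .
\label{mmu}
\end{equation}
Its levels are $E^2=p_z^2+m_\mu^2+(2n+1)QB$, and we take the normalized
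scalar modes as a basis. Since now $K=K^\dagger$, Hermiticity of $H$ gives
$WK=KW^\dagger$, so $W^\dagger$ maps each degenerate space of modes into
itself. Let $w_+$ and $w_-$ be the matrices of $W$ on the modes of positive
and negative energy. The conserved norm is the matrix of
$\partial H/\partial E$, that is $2Ew_\pm$. Thus $w_\pm$ are Hermitian, and
quantization with normal statistics is free of ghosts if
\begin{equation}
w_+>0,\qquad \epsilon w_->0 .
\label{pos}
\end{equation}
For Eq.~(\ref{H}) these conditions hold below any given energy when the
field is weak enough, because they hold for free particles. At any prescribed
$B$ they can also be met on all levels at once: the choice $\lambda=1/B^2$
gives $P_\lambda=2(E-\sigma_zp_z)$, and $|E|>|p_z|$. Our calculation uses
only Eqs.~(\ref{min}) and (\ref{pos}), so its result is independent of the
choice of $W$ and $Z$.

The absorption coefficients $\kappa_{\|,\bot}=2\omega\,{\rm Im}\,n_{\|,\bot}$
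are determined by pair creation. Let $T(\mathbf e)$ be the matrix of the
first variation of $H$ in the wave $\mathbf e\,e^{-ikx}$, taken from negative
to positive energy modes. Let $T'(\mathbf e)$ be the matrix of the reverse
transition in the wave $\mathbf e\,e^{ikx}$. Hermiticity means that
$T(\mathbf e^*)^\dagger=T'(\mathbf e)$. The amplitude between normalized
states is
\begin{equation}
M(\mathbf e)=w_+^{-1/2}\,T(\mathbf e)\,(\epsilon w_-)^{-1/2}.
\end{equation}
Take $\mathbf e_\pm=(\hat{\mathbf z}\pm i\hat{\mathbf y})/\sqrt2$. Since
$\hat{\mathbf x}\times\mathbf e_+=i\mathbf e_+$, both waves
$\mathbf e_+e^{\mp ikx}$ leave $\mathbf G$ unchanged. Eq.~(\ref{min})
therefore applies to them, and the variation of $K$ is the vertex of scalar
QED times the unit spin matrix. The variation of $W$ drops out because $K$
annihilates the initial mode. Hence
\[
T(\mathbf e_+)=w_+T_0,\qquad T'(\mathbf e_+)=w_-T_0',
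\]
where $T_0$ and $T_0'$ are diagonal in $\mu$ and are the corresponding
matrices for scalars with the masses (\ref{mmu}). The matrices $w_\pm$ now
cancel in the sum over final states:
\begin{equation}
{\rm Tr}\,M(\mathbf e_-)^\dagger M(\mathbf e_+)
={\rm Tr}\left[(\epsilon w_-)^{-1}w_-T_0'\,w_+^{-1}w_+T_0\right]
=\epsilon\,{\rm Tr}\,T_0'T_0 .
\label{trace}
\end{equation}
In terms of linear polarizations the left side is
\[
\frac12{\rm Tr}\left(M_\|^\dagger M_\|-M_\bot^\dagger M_\bot\right)
+i\,{\rm Re\,Tr}\,M_\|^\dagger M_\bot ,
\]
and ${\rm Tr}\,T_0'T_0$ is the same expression for the scalars. For scalars
the mixed term vanishes after summation over $\pm p_z$, so it vanishes for
spin $s$ too. Circular dichroism is excluded by CPT invariance. The two
linear polarizations are therefore the eigenmodes, and
$\kappa_\bot-\kappa_\|$ is $\epsilon$ times the sum of the $2s+1$ scalar
values.

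The complex difference $\Delta=n_\bot-n_\|$ follows from the Kramers-Kronig
relation
\begin{equation}
\Delta(\omega)=\frac1\pi\int_0^\infty d\omega'\,
\frac{\kappa_\bot(\omega')-\kappa_\|(\omega')}{\omega'^2-\omega^2-i0}.
\label{KK}
\end{equation}
This integral converges for scalars, and hence for every spin. No
subtraction is needed, even when the theory is nonrenormalizable. Independent
local photon self-interactions would add a polynomial in $\omega^2$; as in
QED, we do not count them as part of the particle's contribution. We obtain
\begin{equation}
\Delta_s(m^2,B,\omega)=\epsilon\sum_{\mu=-s}^{s}\Delta_0(m^2-2\mu QB,B,\omega).
\label{sum}
\end{equation}

The one-loop indices of scalar QED \cite{Schubert}, \cite{Ahlers}, written
with Euclidean proper time, are
\begin{equation}
\left\{\begin{array}{c} n_\|-1\\ n_\bot-1\end{array}\right\}
=\frac{\alpha_Q}{8\pi}\int_0^\infty\!\frac{d\tau}{\sinh\tau}\int_0^1\!dv
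\left\{\begin{array}{c} v(v-f)\\ f(v-f)+h^2\end{array}\right\}
e^{-\tau(m^2-\omega^2\varphi)/QB},
\label{scalar}
\end{equation}
\[
f=\frac{\sinh v\tau}{\sinh\tau},\qquad
h=\frac{\cosh\tau-\cosh v\tau}{\sinh\tau},\qquad
\varphi=\frac{1-v^2}{4}-\frac{h}{2\tau}.
\]
Summing the geometric series in Eq.~(\ref{sum}), we arrive at our main
result:
\begin{equation}
\boxed{\;\Delta_s=\frac{\epsilon\alpha_Q}{8\pi}\int_0^\infty\!d\tau\,
\frac{\sinh(2s+1)\tau}{\sinh^2\tau}\int_0^1\!dv
\left[h^2-(v-f)^2\right]e^{-\tau(m^2-\omega^2\varphi)/QB}\;}
\label{main}
\end{equation}
A beam initially polarized at an angle $\theta$ to the field acquires, over
a length $L$, the ellipticity and the rotation
\begin{equation}
\Psi=\frac{\omega L}{2}\,{\rm Re}\,\Delta_s\,\sin2\theta,\qquad
\delta\theta=-\frac{\omega L}{2}\,{\rm Im}\,\Delta_s\,\sin2\theta ,
\label{psi}
\end{equation}
where the sign of $\Psi$ is defined as in \cite{Kruglov}.

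The square bracket in Eq.~(\ref{main}) is $O(\tau^2)$ at small $\tau$, so
there is no ultraviolet divergence. At large $\tau$ the integral converges
below the pair threshold $\omega_0=2m\sqrt{1-(2s-1)b}$. Above the threshold
it is continued through ${\rm Im}\,\omega>0$, and a rotation appears.

Below the threshold the sign of the ellipticity is fixed by statistics at
every field strength. Indeed, the bracket equals $F(v)F(-v)$, where
$F(v)=(\cosh\tau-e^{-v\tau})/\sinh\tau-v$. This function is strictly concave
and vanishes at $v=\pm1$, so it is positive in between. Moreover
$\varphi\geq0$, because $\varphi=0$ at $v=1$ and
$\partial_v\varphi=(f-v)/2\leq0$. Thus $\epsilon\Delta_s$ is positive,
increases with $\omega$ and decreases with $m$.

For weak fields we use $\varphi\simeq\tau^2(1-v^2)^2/48$ and
\[
h^2-(v-f)^2=\frac{\tau^2}{4}(1-v^2)^2
\left[1-\frac{\tau^2}{6}(1-v^2)-\frac{\tau^2v^2}{9}+\dots\right],
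\]
which give
\begin{equation}
\Delta_s=\frac{\epsilon(2s+1)\alpha_Q^2B^2}{15m^4}
\left[1+\left(4s(s+1)-\frac{41}{21}+\frac{8\omega^2}{21m^2}\right)b^2
+O(b^4)\right].
\label{weak}
\end{equation}
The leading term is linear in the spin. Eq.~(\ref{old}) exceeds it by the
factor $1+4s(s+1)(2s-1)(2s+3)$, which is $41$, $181$, $505$ and $1121$ for
$s=1$, $3/2$, $2$ and $5/2$.

Two known results test Eq.~(\ref{main}). At $s=1/2$ the spin factor is
$2\coth\tau$, and we recover the exact spinor result, Eqs.~(2.2)--(2.7) of
\cite{BK}, at all $B$ and $\omega$. At $s=1$ the $W$ boson Lagrangian
\cite{VT}, \cite{PH} is
$(\alpha_Q^2/m^4)[\frac{29}{40}(\mathbf E^2-\mathbf B^2)^2
+\frac{27}{10}(\mathbf E\cdot\mathbf B)^2]$. It gives
$\Delta_1=(\frac{29}{10}-\frac{27}{10})\alpha_Q^2B^2/m^4$, in agreement with
Eq.~(\ref{weak}).

For absorption in a weak field, minimality can be dropped. Consider any local
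unitary theory of the particle that conserves P and C. Its on-shell
one-photon vertex is fixed by $2s+1$ real multipole coefficients $c_l$
\cite{AHH}, \cite{GOV}:
\begin{equation}
M_\pm\propto(\mathbf e_\pm\cdot\mathbf p)\,D(R)\sum_{l=0}^{2s}c_l\,
\frac{(\pm\nu)^l}{l!},\qquad c_0=1,\quad c_1=\frac g2 .
\label{vertex}
\end{equation}
Here $D$ is the spin-$s$ representation. The matrix $R$ and the nilpotent
generator $\nu$ are defined by $U_\pm=Re^{\pm\nu}$, where $U_\pm$ are the
unimodular $2\times2$ matrices of products of the left-handed and of the
right-handed spinors of the two massive legs. Minimal coupling has $c_l=1$
for all $l$.

Let $b\to0$ at fixed couplings and fixed $\gamma=\omega/2m>1$. The relevant
Landau numbers are of order $1/b$. On such states $\Pi_x\pm i\Pi_y$ act, to
leading order, as unit shifts of $n$ multiplied by $p_\bot$. The component
$S_z=j$ of an eigenfunction is therefore $u_j|N+j\rangle$. Here $u$ is the
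free wave function with momentum $(p_\bot,0,p_z)$ and rest-frame spin
projection $\mu$ on the field. First-order perturbation theory in the
anomalous moment gives, for either sign of $E$,
\begin{equation}
E^2=m^2+p_z^2+(2N+1)QB-(g-2)\mu QB\,\frac{\sqrt{E^2-p_z^2}}{m}+O(b^2m^2).
\label{levels}
\end{equation}
Higher multipoles do not couple to a uniform field. Interactions of higher
order in the field strength change the photon vertex only by $O(b)$.

The pair amplitude is thus a finite combination of the overlaps of
$e^{i\omega x}$ between Landau states. Apart from the guiding-center factor
these are
\begin{equation}
I_{nn'}=e^{-\xi^2/2}\sqrt{\frac{n!}{n'!}}\oint\frac{dt}{2\pi i}\,
\frac{e^{\xi t}(t-\xi)^{n'}}{t^{n+1}},\qquad \xi=\frac{\omega}{\sqrt{2QB}} .
\end{equation}
Let the pair have energies $E_1+E_2=\omega$, and put
$\bar m=\sqrt{m^2+p_z^2}$. There is a saddle point at
$t_0=(E_1-\bar m)/\sqrt{2QB}$. It is the only maximum of the modulus of the
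integrand on $|t|=t_0$, since $|t-\xi|^2>n'$ on that circle. Raising $n$ or
$n'$ by one therefore multiplies $I_{nn'}$ asymptotically by $\zeta_1$ or
$-\zeta_2$, where $\zeta_i^2=(E_i+\bar m)/(E_i-\bar m)$. It follows that
\[
QB\,d\ln|I|=\sum_{i=1,2}(E_i\,dE_i-p_z\,dp_z)\ln\zeta_i .
\]
Because $E_i\ln\zeta_i$ decreases with $E_i$, the rate is concentrated at
$p_z=0$ and $E_1=E_2$, where $\zeta^2=(\gamma+1)/(\gamma-1)$.

At that point the factors $\zeta$ rotate the wave functions, and the momenta
in the vertex, through complex angles about $z$. The momenta become
$p_1=(\omega/2,\omega/2,\pm im,0)$ and $p_2=p_1-k$. The amplitude is then
$I_{NN'}$ times the free vertex (\ref{vertex}) at these momenta. To evaluate
it, let $\Lambda=e^{\eta\sigma_x/2}$ with $\cosh\eta=\gamma$. The left-handed
spinors of positive and negative energy are the columns of $\Lambda$ and
$\Lambda^{-1}$, and the overlaps insert $(i\zeta)^{\sigma_z}$ between them:
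\[
\Lambda^{-1}(i\zeta)^{\sigma_z}\Lambda^{-1}
=\Lambda^{-1}\zeta^{\sigma_z}\Lambda\;i\sigma_z .
\]
The last factor is a phase of the states and can be dropped. For right-handed
spinors $\Lambda$ is inverted and the overall sign is reversed, because
$P<0$ at negative energy. Using
$\zeta^{\sigma_z}=(\gamma+\sigma_z)/\sqrt{\gamma^2-1}$, we find
\begin{equation}
U_\pm=i\sigma_y\pm\frac{\gamma(1+\sigma_z)}{\sqrt{\gamma^2-1}},\qquad
R=i\sigma_y,\qquad \nu=\frac{2\gamma}{\sqrt{\gamma^2-1}}\,S_- ,
\end{equation}
where $S_-=S_x-iS_y$.

The matrix $D(R)$ reverses the spin projection. Hence the $l$-th multipole
connects only states with $\mu+\mu'=l$, and different multipoles do not
interfere. Since $p_z=0$, we have
$\mathbf e_-\cdot\mathbf p=-\mathbf e_+\cdot\mathbf p$, so even $l$ contribute
only to $M_\bot$ and odd $l$ only to $M_\|$. The spin sum is
\[
\frac{{\rm Tr}\,S_+^lS_-^l}{(l!)^2}
=\sum_{r=l}^{2s}\binom rl\binom{2s+l-r}{l}=\binom{2s+l+1}{2l+1}.
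\]
Finally we average out the Landau peaks by replacing the sums over $N$ and
$N'$ with integrals, and denote the averaged rates by a bar. At fixed
energies, Eq.~(\ref{levels}) raises $N+N'$ above its scalar value by
$(g-2)\gamma l/2$. This multiplies $|I_{NN'}|^2$ by $\zeta^{(g-2)\gamma l}$.
Collecting the factors, we obtain as $b\to0$
\begin{equation}
\frac{\bar\kappa_\bot}{\bar\kappa_0}\to\sum_{l\ {\rm even}}
\binom{2s+l+1}{2l+1}c_l^2\rho^l,\qquad
\frac{\bar\kappa_\|}{\bar\kappa_0}\to\sum_{l\ {\rm odd}}
\binom{2s+l+1}{2l+1}c_l^2\rho^l,
\label{multi}
\end{equation}
\[
\rho=\frac{4\gamma^2}{\gamma^2-1}
\left(\frac{\gamma+1}{\gamma-1}\right)^{(g-2)\gamma/2},
\]
where $\bar\kappa_0$ is $\bar\kappa_\bot$ for a scalar of the same mass and
charge. In this limit $\bar\kappa_\bot/\bar\kappa_0\geq2s+1$, whatever the
multipole moments are. Equality holds exactly when all even multipoles above
the charge vanish.

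For $s=1/2$ and $g=2$, Eq.~(\ref{multi}) gives
$\bar\kappa_\bot/\bar\kappa_\|=(\gamma^2-1)/2\gamma^2$, which is the ratio
found by Baier and Katkov \cite{BK}. Their Eq.~(B.5) then supplies the common
factor:
\[
\bar\kappa_0=\frac{\alpha_QQB}{4\omega\gamma}
\sqrt{\frac{\gamma^2-1}{\beta\ln\zeta^2}}\;e^{-\beta/b},\qquad
\beta=2\gamma-(\gamma^2-1)\ln\zeta^2 .
\]
For minimal coupling, the difference of the two sums in Eq.~(\ref{multi}) is
the Chebyshev polynomial of the second kind of degree $2s$, evaluated at
$1-\rho/2=-(\zeta^2+\zeta^{-2})/2$. It equals $\epsilon\sum_\mu\zeta^{4\mu}$.
This is what Eq.~(\ref{sum}) requires, since the mass shift (\ref{mmu})
raises both Landau numbers by $\mu$. Our two calculations thus agree for
every spin. The cancellation involved is large. At $\gamma\gg1$ the sum
$(\bar\kappa_\bot+\bar\kappa_\|)/\bar\kappa_0$ is $1$, $6$, $35$, $204$,
$1189$ for $s=0,\frac12,1,\frac32,2$, while the difference is $1$, $-2$, $3$,
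$-4$, $5$.

We turn to the data. The final PVLAS result \cite{PVLAS} is
\begin{equation}
n_\|-n_\bot=(12\pm17)\times10^{-23},\qquad B=2.5~{\rm T},
\label{data}
\end{equation}
and the electron contributes $2.5\times10^{-23}$. Subtracting this and taking
a Gaussian $95\%$ interval, we get $\Delta_s<24\times10^{-23}$ for a boson and
$-\Delta_s<43\times10^{-23}$ for a fermion. For one minimally coupled species
of charge $Q=qe$, Eq.~(\ref{weak}) reads
$|\Delta_s|=1.24\times10^{-23}(2s+1)(qm_e/m)^4$. The resulting lower bounds
on $m/q$, in MeV, are in the last row of the table. The first two rows use
the 2007 data quoted in \cite{Kruglov}.
\[
\begin{array}{lcccc}
s & 1 & 3/2 & 2 & 5/2\\ \hline
\mbox{2007 data, Eq.~(\ref{old}), as in \cite{Kruglov}} & 0.17 & 0.26 & 0.36 & 0.46\\
\mbox{2007 data, Eq.~(\ref{weak})} & 0.067 & 0.072 & 0.076 & 0.080\\
\mbox{final data, Eq.~(\ref{weak})} & 0.32 & 0.30 & 0.36 & 0.33
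\end{array}
\]
The earlier bounds were overestimated by factors from $2.5$ to $5.8$, and the
final data improve the corrected ones by factors from $4$ to $5$.

These bounds refer to masses for which the vacuum is stable and the laser is
below the pair threshold. At the boundary, the corrections in
Eq.~(\ref{weak}) are negligible for $q\gtrsim10^{-5}$. For much smaller
charges one should use Eqs.~(\ref{main}) and (\ref{psi}). At $q=1$ collider
limits are far stronger, so the intended application is to millicharged
particles. For $s>1$ the theory is an effective one, and any heavier states
that complete it add their own contributions. For nonminimal couplings we
have determined only the absorption, because the integral (\ref{KK}) need not
converge in that case.

To conclude, unitarity and minimal coupling reduce the vacuum birefringence
and dichroism of a particle of any spin to those of $2s+1$ scalars with
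Zeeman-shifted masses. This gives the one-loop ellipticity and rotation at
all frequencies and at all fields for which the vacuum is stable. For general
couplings, the weak-field absorption is fixed by the multipole moments alone.

\end{document}
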